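# The essential spectrum of the critical indefinite Laplacian for an arbitrary smooth interface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the essential spectrum of $-\operatorname{div}(a\nabla)$ on a bounded domain when $a$ jumps from $1$ to $-1$ across an arbitrary smooth closed hypersurface, in every dimension. The answer is expressed through a Hamiltonian flow built from the second fundamental form. In dimension at least three we deduce a necessary and sufficient condition for compact resolvent, and we show that generically the essential spectrum is either empty or $\mathbb R$. It can also be a half-line or an arithmetic progression. The proof rests on a formula for the essential spectrum of any scalar self-adjoint first-order classical pseudodifferential operator on a closed oriented manifold.

## 1. Introduction

### 1.1. The problem and previous results

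Let $\Omega_-\Subset\Omega\subset\mathbb R^n$ be bounded smooth open sets. Put $\Sigma=\partial\Omega_-$ and $\Omega_+=\Omega\setminus\overline{\Omega_-}$, and let $\nu$ be the unit normal on $\Sigma$ pointing into $\Omega_+$. Consider the operator $(u_-,u_+)\mapsto(-\Delta u_-,\Delta u_+)$ on pairs $u_\pm\in H^2(\Omega_\pm)$ with
$$u_-=u_+,\quad \partial_\nu u_-+\partial_\nu u_+=0\ \text{ on }\Sigma,\qquad u_+=0\ \text{ on }\partial\Omega .$$
It models an interface between a dielectric and a negative-index material at critical contrast. Cacciapuoti, Pankrashkin and Posilicano [4] proved that it is essentially self-adjoint in $L^2(\Omega)$. We call its closure $L$.

Behrndt and Krejčiřík [1] found, on a rectangle, that such operators can have essential spectrum although the domain is bounded. The best previous results on $\sigma_{\rm ess}(L)$ are the following.

* If $n=2$, then $\sigma_{\rm ess}(L)=\{0\}$ [4, Thm. 2].
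* If $n\ge3$ and on each component of $\Sigma$ the principal curvatures are all positive or all negative, then $L$ has compact resolvent. If $\Sigma$ has a flat piece, then $0\in\sigma_{\rm ess}(L)$ [4, Thm. 3]. Related well-posedness results are in [10, 11].
* Pankrashkin [12] recently gave the first examples where the essential spectrum is larger than a point. For $n=3$, a piece of circular cylinder in $\Sigma$ produces a half-line, and two oppositely oriented pieces produce $\mathbb R$.

To my knowledge the problem has remained open for general interfaces in dimension $n\ge 3$, including the round torus and general convex surfaces. We solve it for all smooth interfaces.

### 1.2. Results

Let $g$ be the metric of $\Sigma$ and $\mathrm{II}=d\nu$ its second fundamental form, which is positive when $\Omega_-$ is a ball. Put $H=\operatorname{tr}\mathrm{II}$ and
$$N=Hg-\mathrm{II},\qquad p(x,\xi)=-\frac{N(\xi,\xi)}{|\xi|}\quad\text{on }X=T^*\Sigma\setminus0. \tag{1}$$

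The following definitions apply to any real smooth $p$ on $X$ that is positively homogeneous of degree one. Let $H_p$ be its Hamiltonian vector field and $\Phi_t$ the flow of $H_p$. Put
$$Z=\{p=0\},\qquad Z_0=\{dp=0\}\subset Z,\qquad Z_1=Z\setminus Z_0 .$$
For $\rho\in Z_1$ let $T(\rho)\in(0,\infty]$ be the minimal period of $\rho$ in $X$ (not modulo dilations). We attach a set $S(\rho)\subset\mathbb R$ to three kinds of points.

**Non-periodic points.** If $\rho\in Z_1$ and $T(\rho)=\infty$, put $S(\rho)=\mathbb R$.

**Principal points.** Call $\rho\in Z_1$ *principal* if $T=T(\rho)<\infty$ and $d\Phi_T$ induces the identity on $T_\rho Z/\mathbb RH_p$. For a Lagrangian plane $\mathcal L\subset T_\rho Z$, the planes $d\Phi_t\mathcal L$, $0\le t\le T$, then form a loop. Its Maslov index relative to the vertical is an even integer $2m$, independent of $\mathcal L$ (see §4.3). Put
$$S(\rho)=\frac{2\pi}{T}\Big(\mathbb Z+\frac m2\Big).$$

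**Stationary points.** For $\rho\in Z_0$ let $Q_\rho=\frac12\operatorname{Hess}_\rho p$, and let $\widehat Q_\rho$ be its Weyl quantization in linear symplectic coordinates on $T_\rho X$. By the splitting lemma there are coordinates $(u,v)$ centred at $\rho$, not necessarily symplectic, in which
$$p=Q_0(u)+r(v),\qquad Q_0\text{ a nondegenerate quadratic form},\quad r(v)=O(|v|^3). \tag{2}$$
Let $C_\rho$ be $\{0\}$, $[0,\infty)$, $(-\infty,0]$ or $\mathbb R$, according as the germ of $r$ is zero, nonzero and $\ge0$, nonzero and $\le 0$, or takes both signs. Lemma 8 shows that $C_\rho$ does not depend on the coordinates. Put
$$S(\rho)=\sigma(\widehat Q_\rho)+C_\rho .$$

Let $\mathfrak S$ be the closure of the union of all these sets $S(\rho)$.

**Theorem 1.** *For every $n\ge2$ and every smooth interface, $\sigma_{\rm ess}(L)=\mathfrak S$, with $p$ given by (1).*

For $n=2$ we have $p\equiv0$ and recover $\{0\}$. Theorem 1 follows from a general result.

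**Theorem 2.** *Let $\Sigma$ be any closed oriented manifold. Let $P$ be the closure of a symmetric first-order classical pseudodifferential operator on half-densities, with principal symbol $p$ and subprincipal symbol $p_0$. Then $\sigma_{\rm ess}(P)=\mathfrak S$, where $S(\rho)$ is now translated by $p_0(\rho)$ at stationary points and by the orbit average of $p_0$ at principal points.*

Such a $P$ is self-adjoint; see [4, §4]. The formula has the following geometric consequences.

**Corollary 3.** *Let $n\ge3$.*

(a) *$L$ has compact resolvent if and only if $N$ is definite at every point of $\Sigma$. Otherwise $\sigma_{\rm ess}(L)$ is unbounded.*

(b) *For a residual set of interfaces in the $C^\infty$ topology, $\sigma_{\rm ess}(L)$ is either empty or $\mathbb R$.*

The "if" part of (a) also follows from the ellipticity argument of [4].

**Corollary 4.** *Let $n=3$, and let $K$ be the Gauss curvature of $\Sigma$.*

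(a) *$L$ has compact resolvent if and only if $K>0$ everywhere.*

(b) *Suppose that at some point $K=0$, $dK\ne0$, and the asymptotic direction is tangent to $\{K=0\}$. Then $\sigma_{\rm ess}(L)=\mathbb R$. This applies to every round torus.*

(c) *Let $\Omega_-$ be convex. At a zero $x$ of $K$, put $\omega(x)=0$ if $\mathrm{II}_x=0$. Otherwise put $\omega(x)=(\frac12\operatorname{Hess}_xK(e,e))^{1/2}$, where $e$ is a unit vector in $\ker\mathrm{II}_x$. Let $I_x=\omega(x)\{1,3,5,\dots\}$ if $\omega(x)>0$ and $\{K=0\}$ is a smooth curve near $x$, and let $I_x=[\omega(x),\infty)$ otherwise. Then*
$$\sigma_{\rm ess}(L)=-\overline{\textstyle\bigcup_{K(x)=0}I_x}.$$
*For example, the surface $x^2+y^2+z^4=1$ gives $\{-\sqrt6,-3\sqrt6,-5\sqrt6,\dots\}$.*

(d) *Let $\Sigma$ be a sphere of revolution with profile $r(z)$. Suppose that $K>0$ outside a band $z_1\le z\le z_2$, and that $r''>0$ on $(z_1,z_2)$ with simple zeros at $z_1,z_2$. Put*
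$$\Theta=2\int_{z_1}^{z_2}\sqrt{\frac{r''}{r}}\,dz,\qquad T_0=\int_{z_1}^{z_2}(1+r'^2)\sqrt{\frac{r(1+r'^2+rr'')}{r''}}\,dz .$$
*If $\Theta/2\pi$ is irrational, then $\sigma_{\rm ess}(L)=\mathbb R$. If $\Theta/2\pi=a/b$ in lowest terms, then $\sigma_{\rm ess}(L)=\frac{2\pi}{bT_0}(\mathbb Z+\frac b2)$. Both cases occur.*

### 1.3. Method

The starting point is the mechanism that Borrelli, Carimati and Fermi [3] exhibit for Dirac operators with a critical $\delta$-shell on a circle. At critical coupling, the leading terms of the interior–exterior matching condition cancel at large angular momentum. The next terms balance the spectral parameter. Modes of arbitrarily high frequency therefore concentrate on the interface while their energies stay bounded.

We apply this mechanism to $L$. Wave packets averaged along $\Phi_t$ replace the angular momentum modes, so no symmetry is needed.

The reduction to $\Sigma$ comes from [4]; see [2] for a Dirac analogue. The link between periodic orbits and arithmetic progressions goes back to Duistermaat–Guillemin [6] and Helton [7]. Limiting quadratic operators at double characteristics appear in Hörmander [8]. The main work here is to show that nothing else contributes, with no assumption on the singularities of $Z$.

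## 2. Reduction to the interface

Let $\Lambda=(1-\Delta_\Sigma)^{1/2}$ and $z\in\{0,\pm i\}$. Let $\mathcal P_z\psi=(u_-,u_+)$ solve
$$-\Delta u_-=zu_-,\qquad \Delta u_+=zu_+,\qquad u_\pm|_\Sigma=\psi,\qquad u_+|_{\partial\Omega}=0.$$
Put
$$D(z)\psi=\partial_\nu u_-+\partial_\nu u_+,\quad G_z=\mathcal P_z\Lambda^{1/2},\quad P(z)=\Lambda^{1/2}D(z)\Lambda^{1/2},\quad P=P(0).$$
Let $L_D=(-\Delta^D_-)\oplus\Delta_+^D$ be the decoupled Dirichlet operator, which has compact resolvent.

We use the following facts from [4, §§2–4]. The operators $G_z:L^2(\Sigma)\to L^2(\Omega)$ are bounded, and $G_z-G_0=z(L_D-z)^{-1}G_0$. The closure of $P(i)$ is boundedly invertible, and Krein's formula holds:
$$(L-i)^{-1}=(L_D-i)^{-1}+G_iP(i)^{-1}G_{-i}^*. \tag{3}$$

**Proposition 5.** *$P(z)$ is a classical operator of order one, with principal symbol (1) and subprincipal symbol $-z$. Moreover, $\sigma_{\rm ess}(L)=\sigma_{\rm ess}(P)$.*

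Thus Theorem 2 implies Theorem 1.

*Proof.* Use coordinates $x+t\nu(x)$ near $\Sigma$, with volume element $J\,dt\,d\Sigma$. At $t=0$ we have $\partial_tJ=H$ and $\partial_t|\xi|_t^2=-2\mathrm{II}(\xi,\xi)$. Also $J^{1/2}\Delta J^{-1/2}=\partial_t^2-A_t$, where $A_t$ is a real symmetric differential operator on $\Sigma$ with principal symbol $|\xi|_t^2$. In particular $\operatorname{sub}A_t=0$.

The standard factorization [9] gives smooth families $B_\pm(t)$ of classical operators with principal symbol $|\xi|_t$. Modulo smoothing operators they satisfy
$$B_-'+B_-^2=A_t-z,\qquad -B_+'+B_+^2=A_t+z,$$
and $\partial_t(J^{1/2}u_\pm)|_{t=0}=\mp B_\pm(0)\psi$. Put $F=B_-+B_+$ and $R=B_--B_+\in\Psi^0$. Then $D(z)=R(0)-H$, again modulo smoothing operators.

Recall the rule
$$\operatorname{sub}(AB)=\sigma_A\operatorname{sub}B+\sigma_B\operatorname{sub}A+\tfrac1{2i}\{\sigma_A,\sigma_B\}.$$
Adding the two Riccati equations gives $F^2=4A_t$ modulo $\Psi^0$, so $\operatorname{sub}F=0$. Subtracting them gives $F'+\frac12(FR+RF)=-2z$. Hence, at $t=0$,
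$$\sigma_R=\mathrm{II}(\xi,\xi)/|\xi|^2,\qquad \operatorname{sub}R=-z/|\xi| .$$
Since $\operatorname{sub}\Lambda^{1/2}=0$ and the Poisson brackets cancel in $\Lambda^{1/2}D(z)\Lambda^{1/2}$, the first claim follows.

Write $\equiv$ for equality modulo compact operators. We have shown that $P(i)-P\equiv-i$. Green's formula gives $P(z)-P=-zG_0^*G_z$. Hence $G_0^*G_0\equiv 1$, and (3) gives
$$(L-i)^{-1}\equiv G_0(P-i)^{-1}G_0^*.$$
In the Calkin algebra, $ab$ and $ba$ have the same nonzero spectrum. So $(L-i)^{-1}$ and $(P-i)^{-1}$ have the same nonzero essential spectrum. ∎

## 3. Wave packets

In §§3–5, $P$ is as in Theorem 2, $d=\dim\Sigma$ and $U(t)=e^{-itP}$. Fix Riemannian metrics on $\Sigma$ and on $X$. A hat denotes Weyl quantization on $L^2(\mathbb R^d)$. If $q$ is a real polynomial of degree at most two, then $\widehat q$ is essentially self-adjoint on the Schwartz space $\mathscr S$, and $e^{-it\widehat q}$ preserves $\mathscr S$. Put $\|a\|_k=\sum_{|\alpha|+|\beta|\le k}\|y^\alpha\partial^\beta a\|_{L^2}$.

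Let $\rho=(x,\xi)\in X$. An oriented orthonormal frame at $x$ gives normal coordinates $y$, and symplectic coordinates $(y,\eta)$ in which $\rho=(0,\eta_0)$. Let $\ell_\rho$ and $Q_\rho$ be the linear and quadratic Taylor terms of $p$ at $\rho$ in these coordinates. For $0<h\le1$ and $a\in\mathscr S$ put
$$W_\rho a=\chi(|y|)\,h^{-d/4}e^{i\eta_0\cdot y/h}a(y/\sqrt h)\,|dy|^{1/2},$$
where $\chi$ is a fixed cutoff equal to $1$ near $0$. Let $a_0=\pi^{-d/4}e^{-|y|^2/2}$ and $\varphi_\rho=W_\rho a_0$. The state $\varphi_\rho$ does not depend on the frame. Write $d_h\rho=(2\pi h)^{-d}dx\,d\xi$.

**Convention.** Points range over a fixed compact set $\mathcal K\subset X$, times over a bounded interval, and amplitudes $a,a'$ over a bounded subset of $\mathscr S$. Estimates are uniform in these data. The letters $b,b_1,\dots$ denote amplitudes that stay in a bounded subset of $\mathscr S$. The sign $\approx$ means equality up to $O(h^\infty)$ in $L^2$.

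The next lemma is the standard wave packet calculus; see [5, 13, 14].

**Lemma 6.**

(W1) *$\langle W_\rho a,W_\rho a'\rangle=\langle a,a'\rangle+O(h^\infty)$, and $\langle W_\rho a,\psi\rangle=O(h^\infty)$ for smooth $\psi$. If $\operatorname{dist}(\rho,\rho')=O(\sqrt h)$, then $W_\rho a\approx W_{\rho'}b$. For each $\alpha>0$ there are $k,C$, depending only on $\alpha$ and $\mathcal K$, such that*
$$|\langle W_\rho a,W_{\rho'}a'\rangle|\le C\|a\|_k\|a'\|_k\big(1+\operatorname{dist}(\rho,\rho')/\sqrt h\big)^{-\alpha}.$$

(W2) $PW_\rho a\approx W_\rho\big([h^{-1}p(\rho)+h^{-1/2}\widehat\ell_\rho+\widehat Q_\rho+p_0(\rho)]a+\sqrt h\,b\big)$.

(W3) *Choose frames along $\Phi_t\rho$ with uniformly bounded covariant derivative. Let $M(t)$ be the matrix of $d\Phi_t(\rho)$ in the corresponding coordinates. Let $\widetilde M(t)$ be its continuous metaplectic lift, with $\widetilde M(0)=1$. Then*
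$$U(t)W_\rho a\approx e^{-i\int_0^tp_0(\Phi_s\rho)ds}\,W_{\Phi_t\rho}\big(\widetilde M(t)a+\sqrt h\,b\big),$$
*and $\|\widetilde M(t) a\|_k\le C_k\|M(t)\|^k\|a\|_k$.*

(W4) *For $\beta\in C_c^\infty(X)$, $\int\beta(\rho)\langle\cdot,\varphi_\rho\rangle\varphi_\rho\,d_h\rho=\operatorname{Op}_h(\beta)+o(1)$ in operator norm.*

*Proof.* We recall the arguments. For (W1), rescale $y$ by $\sqrt h$ and Taylor expand the change of normal coordinates. Separation of the base points is controlled by the decay of the amplitudes, and separation of the covectors by integration by parts. For (W2), Taylor expand the semiclassical Weyl symbol $p+hp_0+O(h^2)$ of $hP$ at $\rho$.

For (W3), write $ih\partial_tu=hPu$ in the moving normal coordinates and remove the factor $e^{i\eta_0(t)\cdot y/h}$. The motion of the chart adds a Lie derivative on half-densities, which has no subprincipal term. The new Weyl symbol is therefore $\tilde p_t+hp_0+O(h^2)$, where $\tilde p_t$ generates the flow in the moving coordinates centred at $\Phi_t\rho$. The origin is fixed, so $d\tilde p_t(0)=0$. Euler's identity gives $\tilde p_t(0)=p-\xi\cdot\dot x=0$. The quadratic part $q_t$ of $\tilde p_t$ generates $M(t)$. After rescaling, the equation reads
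$$i\partial_ta=\Big(\widehat q_t+p_0(\Phi_t\rho)+\sum_{j\ge1}h^{j/2}\,\widehat r_{j,t}\Big)a$$
with polynomials $r_{j,t}$. Solve it in $\mathscr S$ to all orders in $\sqrt h$ and apply Duhamel's formula. The seminorm bound follows from $\widetilde M^{-1}\widehat\ell\,\widetilde M=\widehat{\ell\circ M}$ for linear $\ell$.

For (W4), integration in $\xi$ confines the kernel to distance $O(h)$ from the diagonal, with rapidly decaying tails. The Gaussians confine $x$ to distance $O(\sqrt h)$. Freezing $x$ gives the kernel of $\operatorname{Op}_h(\beta)$, with an error $O(\sqrt h)$ by Schur's test. ∎

In a chart, Gronwall's inequality gives $|H_p(\Phi_t\rho)-H_p(\rho)|\le C|t||H_p(\rho)|$ for small $t$. So there are $t_0,c>0$ with
$$\operatorname{dist}(\Phi_t\rho,\rho)\ge c|t||\ell_\rho|\qquad(|t|\le t_0,\ \rho\in\mathcal K). \tag{4}$$
Since $T$ is dilation invariant, it is bounded below on $Z_1$ by a positive constant.

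The spectral measure of a wave packet is spread over a range of size
$$w=w(h,\rho)=1+|\ell_\rho|/\sqrt h .$$
The next bound expresses this uniformly, also as $\rho$ approaches $Z_0$. Put $\|f\|_*^2=\sum_{j\in\mathbb Z}\sup_{[j,j+1]}|f|^2$.

**Lemma 7.** *For all Borel functions $f$, $\ w^{1/2}\|f(P)W_\rho a\|\le C\|f\|_*$.*

*Proof.* Take a Schwartz function $\theta\ge0$ with $\theta\ge1$ on $[0,1]$ and with Fourier transform supported in $(-t_0,t_0)$. By (W3), (W1) and (4), uniformly in $j$,
$$\langle\theta(P-j)W_\rho a,W_\rho a\rangle\le C\int_{-t_0}^{t_0}(1+w|t|)^{-2}dt+O(h^\infty)\le C/w .$$
Multiply by $\sup_{[j,j+1]}|f|^2$ and sum over $j$. ∎

## 4. The local contributions

### 4.1. Stationary points

Let $\rho\in Z_0$. Call $(c,\ell)$ a *limit jet* at $\rho$ if there are $h_j\to0$ and $\rho_j\to\rho$ with
$$p(\rho_j)/h_j\to c,\qquad dp(\rho_j)/\sqrt{h_j}\to\ell .$$
With convergent frames and $h=h_j$, (W2) then gives
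$$\|PW_{\rho_j}a-W_{\rho_j}\widehat q\,a\|\to0,\qquad q=c+\ell+Q_\rho+p_0(\rho). \tag{5}$$

**Lemma 8.** (i) *$(c,0)$ is a limit jet if and only if $c\in C_\rho$.* (ii) *For every limit jet, $\sigma(\widehat q)\subset S(\rho)$.* (iii) *$S(\rho)\subset\sigma_{\rm ess}(P)$.*

*Proof.* Write $\rho_j=(u_j,v_j)$ in the coordinates (2). For any limit jet, $u_j/\sqrt{h_j}$ converges to some $u_\infty$, because $Q_0$ is nondegenerate. Hence
$$r(v_j)/h_j\to c':=c-Q_0(u_\infty),\qquad c'\in C_\rho .$$

(i) If $\ell=0$, then $u_\infty=0$, so $c\in C_\rho$. Conversely, $c=0$ is obtained with $\rho_j=\rho$. Let $0<c\in C_\rho$; the case $c<0$ is symmetric.

We claim there are $v_j\to0$ with $r(v_j)>0$ and $\nabla\sqrt r(v_j)\to0$. If not, then $|\nabla\sqrt r|\ge\delta>0$ on $\{r>0\}$ near $0$. Start at an arbitrarily small $v$ with $r(v)>0$ and follow the unit-speed gradient line for time $|v|$. This gives $v'$ with $|v'|\le2|v|$ and $r(v')\ge\delta^2|v|^2$, which contradicts $r=O(|v|^3)$. The claim follows. Now take $\rho_j=(0,v_j)$ and $h_j=r(v_j)/c$.

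(ii) We may assume $C_\rho\ne\mathbb R$, so that $r$ has one sign near $0$. For every $v$, Taylor's formula gives
$$r(v_j+\sqrt{h_j}\,v)/h_j\to c'+\ell(0,v).$$
This affine function of $v$ has one sign, so $\ell(0,\cdot)=0$. Therefore $c+\ell+Q_\rho$ is a phase-space translate of $c'+Q_\rho$, and their quantizations are unitarily equivalent.

(iii) Let $c\in C_\rho$, $\lambda\in\sigma(\widehat Q_\rho)$ and $\varepsilon>0$. Choose a unit vector $a\in\mathscr S$ with $\|(\widehat Q_\rho-\lambda)a\|<\varepsilon$, and take the sequence from (i). The vectors $W_{\rho_j}a$ tend weakly to zero and their norms tend to one. By (5), $\lambda+c+p_0(\rho)$ lies within $\varepsilon$ of $\sigma_{\rm ess}(P)$. ∎

### 4.2. Regular points

Fix $\rho\in Z_1$ and put $T=T(\rho)\le\infty$. Let $\mu_h$ be $h^{-1/2}$ times the spectral measure of $P$ in the state $\varphi_\rho$. By Lemma 7, the $\mu_h$ have uniformly bounded mass on unit intervals. Along some sequence $h\to0$ they therefore converge to a measure $\mu\ge0$, both vaguely and in $\mathscr S'$. Write $\mathcal F\mu(t)=\int e^{-it\lambda}d\mu(\lambda)$.

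**Lemma 9.** *We have $\operatorname{supp}\mu\subset\sigma_{\rm ess}(P)$, and $\mathcal F\mu=c\,\delta_0$ on $(-T,T)$ with $c>0$. Consequently, $\operatorname{dist}(\lambda_0,\sigma_{\rm ess}(P))\le\pi/T$ for every $\lambda_0\in\mathbb R$.*

*Proof.* Let $\theta\in\mathscr S(\mathbb R)$ have compactly supported Fourier transform. The vectors $h^{-1/4}\theta(P)\varphi_\rho$ are bounded by Lemma 7. They tend weakly to zero by (W3) and (W1). If $f\in C_c(\mathbb R\setminus\sigma_{\rm ess}(P))$, then $f(P)$ is compact, so $\int|f\theta|^2d\mu=0$. This proves the first claim.

Put $c_h(t)=\langle U(t)\varphi_\rho,\varphi_\rho\rangle$. On compact subsets of $(-T,T)$ we have $\operatorname{dist}(\Phi_t\rho,\rho)\ge c'|t|$, and hence $|c_h(t)|\le C(1+|t|/\sqrt h)^{-2}$. By (W2), $\sqrt hPW_\rho a=W_\rho\widehat\ell_\rho a+O(\sqrt h)$. Duhamel's formula gives
$$c_h(\sqrt h\,s)\to\langle e^{-is\widehat\ell_\rho}a_0,a_0\rangle=e^{-s^2|\ell_\rho|^2/4}.$$
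By dominated convergence, $h^{-1/2}c_h\to c\,\delta_0$ on $(-T,T)$ with $c>0$.

Finally, take $0\ne\psi\in C_c^\infty(0,T)$ and put $F(\lambda)=\int\psi(t)e^{-it(\lambda-\lambda_0)}dt$. The Fourier transform of $|F|^2$ is supported in $(-T,T)$, so
$$\int|F|^2d\mu=c\|\psi\|^2,\qquad\int(\lambda-\lambda_0)^2|F|^2d\mu=c\|\psi'\|^2 .$$
Thus $\operatorname{dist}(\lambda_0,\operatorname{supp}\mu)\le\|\psi'\|/\|\psi\|$. The infimum of the right side is $\pi/T$. ∎

### 4.3. Principal points

**Lemma 10.** *If $T<\infty$ on $Z_1$, then principal points are dense in $Z_1$.*

*Proof.* Since $T$ is bounded below by a positive constant, it is lower semicontinuous. By Baire's theorem its continuity points are dense. Near a continuity point, the period equals the return time to a small transversal in $Z$. So the Poincaré map there is the identity. ∎

Let $\rho$ be principal. Choose frames along its orbit that close up at time $T$, using parallel transport corrected by a uniform rotation. Put $E=M(T)-1$ and $\ell=\ell_\rho/|\ell_\rho|$.

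The map $E$ sends $\mathbb R^{2d}$ into $\ker\ell=T_\rho Z$, sends $\ker\ell$ into $\mathbb RH_p$, and kills $H_p$. Thus $E^3=0$, and $\log M(T)=E-E^2/2$ is the Hamilton matrix of a quadratic form $q$. Since $H_p$ is symplectically orthogonal to $\ker\ell$, the form $q$ vanishes on $\ker\ell$. So $q=\ell\ell'$ with $\ell'$ linear. Since $\log M(T)$ kills $H_p$, we also have $\{\ell,\ell'\}=0$.

The path $M(t)$, followed by $\exp((1-s)\log M(T))$ for $0\le s\le1$, is a loop in the symplectic group. Let $m\in\mathbb Z$ be its homotopy class. The second part of the loop preserves every Lagrangian plane $\mathcal L\subset\ker\ell$, because such a plane contains $H_p$. Hence $2m$ is the Maslov index of §1.2. The metaplectic group is the connected double cover of the symplectic group, so
$$\widetilde M(T)=(-1)^m\exp(-i\,\widehat\ell\,\widehat{\ell'}). \tag{6}$$
Put $\zeta=(-1)^m\exp(-i\int_0^Tp_0(\Phi_t\rho)\,dt)$. Then $S(\rho)=\{\lambda:e^{-iT\lambda}=\zeta\}$.

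**Lemma 11.** *Fix $T_*,\delta>0$ and $f\in C_c(\mathbb R)$. Consider principal points $\rho\in\mathcal K$ with $T(\rho)\le T_*$, $\operatorname{dist}(\operatorname{supp}f,S(\rho))\ge\delta$ and $w\ge2$. Uniformly over these points,*
$$w^{1/2}\|f(P)W_\rho a\|\le C/w .$$

*Proof.* The matrices $M(T)$ are uniformly bounded, and hence so are the forms $\ell'$. Since $\widehat\ell$ and $\widehat{\ell'}$ commute,
$$(e^{-i\widehat q}-1)a=\widehat\ell\,b,\qquad b=-i\int_0^1\widehat{\ell'}e^{-is\widehat q}a\,ds .$$
By (W3) and (6),
$$(U(T)-\zeta)W_\rho a\approx W_\rho(\widehat\ell\,b_1+\sqrt h\,b_2).$$
Since $p(\rho)=0$, (W2) gives $(w-1)W_\rho\widehat\ell\,b_1\approx PW_\rho b_1+W_\rho b_3$. Also $\sqrt h\le C/w$. Therefore
$$(U(T)-\zeta)W_\rho a\approx w^{-1}(PW_\rho b_4+W_\rho b_5).$$
The function $f_1(\lambda)=f(\lambda)/(e^{-iT\lambda}-\zeta)$ is uniformly bounded, because $T$ is bounded below. Apply $f_1(P)$ to the last display, and use Lemma 7 for $f_1$ and for $\lambda f_1$. ∎

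## 5. Proof of Theorem 2

Suppose first that $\sup_{Z_1}T=\infty$. Lemma 9 gives $\sigma_{\rm ess}(P)=\mathbb R$. Either there is a non-periodic point, or Lemma 10 and lower semicontinuity give principal points with arbitrarily large periods. In both cases $\mathfrak S=\mathbb R$.

From now on assume $T\le T_*<\infty$ on $Z_1$, which may be empty.

### Step 1. The inclusion $\mathfrak S\subset\sigma_{\rm ess}(P)$

Stationary points are covered by Lemma 8. Let $\rho$ be principal and let $\mu$ be as in §4.2. By Lemma 11, $\mu$ is supported in $S(\rho)$. Hence $\mathcal F\mu(t+T)=\zeta\,\mathcal F\mu(t)$, and Lemma 9 gives $\mathcal F\mu=c\sum_k\zeta^k\delta_{kT}$. By Poisson summation,
$$\mu=\frac cT\sum_{\lambda\in S(\rho)}\delta_\lambda .$$
So $S(\rho)=\operatorname{supp}\mu\subset\sigma_{\rm ess}(P)$.

For the converse, fix $\lambda_0\notin\mathfrak S$ and $f\in C_c^\infty(\mathbb R\setminus\mathfrak S)$ with $f(\lambda_0)=1$.

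### Step 2. A uniform estimate on single wave packets

We claim that for every compact $\mathcal K$,
$$\sup_{\rho\in\mathcal K}w^{1/2}\|f(P)\varphi_\rho\|\to0\qquad(h\to0). \tag{7}$$
Take sequences $h_j\to0$ and $\rho_j\to\rho$, and write $w_j=w(h_j,\rho_j)$ and $\tau_j=|p(\rho_j)|/(h_jw_j)$. After passing to a subsequence, one of three cases holds.

*Case 1: $\tau_j\to\infty$.* By (W2), $h_j^{-1}p(\rho_j)\varphi_{\rho_j}\approx P\varphi_{\rho_j}+w_jW_{\rho_j}b$. Apply $f(P)$ and Lemma 7 to get $w_j^{1/2}\|f(P)\varphi_{\rho_j}\|\le C/\tau_j\to0$.

*Case 2: $\tau_j$ and $w_j$ are bounded.* Then $\rho\in Z_0$, and a subsequence defines a limit jet. By (5) and Duhamel's formula,
$$\langle U(t)\varphi_{\rho_j},\varphi_{\rho_j}\rangle\to\langle e^{-it\widehat q}a_0,a_0\rangle\quad\text{for every }t.$$
Hence $\|f(P)\varphi_{\rho_j}\|\to\|f(\widehat q)a_0\|$, which is zero by Lemma 8(ii).

*Case 3: $\tau_j$ is bounded and $w_j\to\infty$.* Here $|p(\rho_j)|\le C\sqrt{h_j}\,|\ell_{\rho_j}|$ and $|\ell_{\rho_j}|\gg\sqrt{h_j}$. Moving from $\rho_j$ along the gradient direction, we find a zero $\rho_j'$ of $p$ at distance $O(\sqrt{h_j})$. It satisfies $w(h_j,\rho_j')=w_j+O(1)$, so it lies in $Z_1$. By Lemma 10 we may take it to be principal. By (W1), $\varphi_{\rho_j}\approx W_{\rho_j'}b$. Lemma 11 now gives $w_j^{1/2}\|f(P)\varphi_{\rho_j}\|\to0$.

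This proves (7).

### Step 3. Polynomial growth of the linearized flow

We claim that
$$\|d\Phi_t(\rho)\|\le C(1+|t|)^{2d}\qquad(\rho\in Z\cap\mathcal K,\ t\in\mathbb R). \tag{8}$$
At a principal point, $d\Phi_{kT+s}=d\Phi_s(1+E)^k$. Here $E^3=0$, $E$ is uniformly bounded, and $T$ is bounded above and below. This gives (8) at principal points, and by density on $Z_1$.

At $\rho\in Z_0$ we have $d\Phi_t=e^{tF}$ with $F$ a Hamiltonian matrix. Suppose $F$ had an eigenvalue with positive real part. The unstable manifold theorem would give a nonconstant orbit tending to $\rho$ as $t\to-\infty$. That orbit would lie in $Z_1$ and be non-periodic, contrary to our assumption. The spectrum of $F$ is symmetric under $\lambda\mapsto-\lambda$, so it is purely imaginary. Unitary triangularization then gives $\|e^{tF}\|\le C_d(1+|t|\|F\|)^{2d-1}$.

### Step 4. Summing the wave packets

We claim that
$$\|f(P)\operatorname{Op}_h(\beta)\|\to0\qquad\text{for every }\beta\in C_c^\infty(X). \tag{9}$$

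Since the periods are bounded, the orbits through $Z\cap\operatorname{supp}\beta$ lie in a compact set. Let $\mathcal K$ be a compact neighbourhood of that set. Let $\tau\ge1$ be a large parameter. Constants $C$ in this step do not depend on $\tau$, and $o(1)$ refers to $h\to0$ with $\tau$ fixed.

Cut off the Fourier transform of $f$ smoothly to $[-\tau,\tau]$. This gives $f_\tau$ with
$$\|f-f_\tau\|_*=O(\tau^{-\infty}),\qquad |f_\tau|^2(P)=\int_{-2\tau}^{2\tau}k_\tau(t)U(t)\,dt,\qquad\|k_\tau\|_{L^1}\le C .$$
By (8), there is a neighbourhood $V$ of $Z\cap\operatorname{supp}\beta$, depending on $\tau$, such that
$$\Phi_t\rho\in\mathcal K,\qquad\|d\Phi_t(\rho)\|\le C\tau^{2d}\qquad(\rho\in V,\ |t|\le2\tau).$$

Define $Y:L^2(V,d_h\rho)\to L^2(\Sigma)$ by $Yc=\int_Vc(\rho)\varphi_\rho\,d_h\rho$. By (W4), $\|Y\|\le C$. Schur's test, applied to $Y^*|f_\tau|^2(P)Y$, gives
$$\|f_\tau(P)Y\|^2\le\sup_{\rho\in V}\int_V\big|\langle|f_\tau|^2(P)\varphi_\rho,\varphi_{\rho'}\rangle\big|\,d_h\rho' . \tag{10}$$

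For $R\ge1$, let $\mathcal T$ be the $R\sqrt h$-neighbourhood of the arc $\{\Phi_t\rho:|t|\le2\tau\}$. Since $H_p(\Phi_t\rho)=d\Phi_tH_p(\rho)$, this arc has length at most $C\tau^{2d+1}|\ell_\rho|$. For small $h$, the $d_h\rho'$-measure of $\mathcal T$ is therefore at most $CR^{2d}\tau^{2d+1}w$.

By the Cauchy–Schwarz inequality and $\|Y^*\|\le C$, the contribution of $V\cap\mathcal T$ to (10) is at most
$$CR^d\tau^{d+1}w^{1/2}\|f_\tau(P)\varphi_\rho\|\le CR^d\tau^{d+1}\big(\|f-f_\tau\|_*+o(1)\big).$$
The last inequality uses Lemma 7 and (7).

Outside $\mathcal T$, use (W3) and then (W1) with $\alpha=2d+1$. The propagated amplitude has $\|\cdot\|_k$-norm at most $C\tau^{2dk}+o(1)$. So this region contributes at most $C\tau^{2dk}/R+o(1)$. Choosing $R=\tau^{2dk+1}$, we obtain
$$\limsup_{h\to0}\|f_\tau(P)Y\|^2\le C/\tau .$$

Now split $\beta=\beta_1+\beta_2$, with $\operatorname{supp}\beta_1\subset V$, $|\beta_1|\le|\beta|$ and $\operatorname{supp}\beta_2\cap Z=\emptyset$. We have $\operatorname{Op}_h(\beta_2)=hP\operatorname{Op}_h(\beta_2/p)+O(h)$, so $f(P)\operatorname{Op}_h(\beta_2)=O(h)$. By (W4), $\operatorname{Op}_h(\beta_1)=Y\beta_1Y^*+o(1)$. Hence
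$$\limsup_{h\to0}\|f(P)\operatorname{Op}_h(\beta)\|\le C\tau^{-1/2}.$$
Letting $\tau\to\infty$ proves (9).

### Step 5. Summing the frequency scales

By (9) and the semiclassical functional calculus [14],
$$\|f(P)\beta(h\Lambda)\|\to0\qquad\text{for every }\beta\in C_c^\infty(0,\infty). \tag{11}$$

Let $B=\log\Lambda$. The $x$-derivatives of its symbol have order $0$, and the $\xi$-derivatives have order $-1$. So $[P,B]$ is bounded, and $\|[P,e^{isB}]\|\le C|s|$.

Take $\psi\in C_c^\infty(\mathbb R)$ with $\|\psi\|_{L^2}=1$ and $\|\psi'\|_{L^2}\le\varepsilon$. For smooth $u$ put $u_s=\psi(B-s)u$. The spectral theorem and Plancherel's theorem in $s$ give
$$\int\|u_s\|^2ds=\|u\|^2,\qquad\int\|[P,\psi(B-s)]u\|^2ds\le C\varepsilon^2\|u\|^2 .$$

Since $|1-f(\lambda)|\le C|\lambda-\lambda_0|$, we have
$$\|u_s\|\le\|f(P)u_s\|+C\|(P-\lambda_0)u_s\|.$$
By (11) with $h=e^{-s}$, there is $s_0$, independent of $u$, such that $\|f(P)u_s\|\le\frac12\|u_s\|$ for $s\ge s_0$. Integrating in $s$ gives
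$$\|u\|^2\le C\|(P-\lambda_0)u\|^2+C\varepsilon^2\|u\|^2+\|\Pi u\|^2 .$$
Here $C$ does not depend on $\varepsilon$, and $\Pi$ is a finite-rank spectral projection of $\Lambda$ that accounts for $s<s_0$. For small $\varepsilon$ this estimate excludes a singular Weyl sequence at $\lambda_0$. Hence $\lambda_0\notin\sigma_{\rm ess}(P)$.

This proves Theorems 2 and 1. ∎

## 6. Geometric consequences

From now on $p$ is given by (1) and $p_0=0$.

### Proof of Corollary 3(a)

The set $Z$ is empty exactly when $N$ is everywhere definite, and in that case $\mathfrak S=\emptyset$. If $Z_1\ne\emptyset$, the essential spectrum is unbounded by Lemma 9.

Suppose $Z=Z_0\ne\emptyset$. Over each component of $\Sigma$ the space $X$ is connected. Each component has a point where $\mathrm{II}$ is definite, and $N$ is definite there too. So $Z$ has a boundary point $\rho$. At this point $Q_\rho\ne0$ or $C_\rho\ne\{0\}$, and in either case $S(\rho)$ is unbounded. ∎

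### Proof of Corollary 3(b)

Let $\mathcal U_k$ be the set of interfaces for which either $N$ is everywhere definite or some $\rho\in Z_1$ has $T(\rho)>k$. It is open, by continuity of the flow and the locally uniform lower bound on periods. On $\bigcap_k\mathcal U_k$ the essential spectrum is $\emptyset$ or $\mathbb R$, by part (a) and Lemma 9. It remains to show that $\mathcal U_k$ is dense. Suppose that a nonempty open set $\mathcal V$ of interfaces misses it.

*Choice of an orbit.* For $n\ge3$ the map $\mathrm{II}\mapsto N$ is a linear isomorphism. A small perturbation therefore makes $N$ take both signs at some point. By approximation, $\mathcal V$ contains a real-analytic $\Sigma$ with this property. Choose $\rho\in Z$ with $\partial_\xi p(\rho)\ne0$. Its orbit has period $T\le k$ and projects to a nonconstant closed analytic curve $\Gamma$. Away from finitely many points, $\Gamma$ is locally a single embedded arc, traversed with nonzero speed.

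*Choice of a perturbation.* Let $u\in C^\infty(\Sigma)$ vanish on $\Gamma$. Let $p_\varepsilon$ be the symbol (1) of the interface $\{x+\varepsilon u\nu\}$, pulled back to $X$. On $\Gamma$ the first variations of $g$ and $\mathrm{II}$ are $0$ and $-\nabla^2u$. Along the orbit we thus have
$$\dot p:=\partial_\varepsilon p_\varepsilon|_{\varepsilon=0}=|\xi|\operatorname{tr}\big(\nabla^2u|_{\ker\xi}\big).$$
We can choose $u$ so that
$$\int_0^T\dot p(\Phi_t\rho)\,dt\ne0. \tag{12}$$
To see this, let $\chi\ge0$ be a cutoff near a point of one of the embedded arcs.

* If $n\ge4$, take $u=\chi\operatorname{dist}(\cdot,\Gamma)^2$. Since $\dim\ker\xi\ge2$, we get $\dot p\ge2\chi|\xi|$.
* If $n=3$, then $\xi(\dot x)=p=0$. So $\ker\xi$ is tangent to $\Gamma$, and $\Gamma$ is an asymptotic curve. Its geodesic curvature $k_g$ cannot vanish on a whole arc: that arc would be a straight segment, and a compact analytic surface contains none. Support $\chi$ where $k_g\neq0$ has one sign, and let $u$ be $\chi$ times the signed distance to $\Gamma$. Then $\dot p=\pm\chi|\xi|k_g$, with a fixed sign.

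*Contradiction.* Choose zeros $\rho_\varepsilon$ of $p_\varepsilon$ depending smoothly on $\varepsilon$, with $\rho_0=\rho$. For small $\varepsilon$ the perturbed interfaces lie in $\mathcal V$, so these points have periods $T_\varepsilon\le k$. Along a sequence $\varepsilon\to0$, $T_\varepsilon$ tends to a positive multiple $T'$ of $T$. Since $\Phi^\varepsilon_{T'}\rho_\varepsilon=\rho_\varepsilon+O(\varepsilon)$ and $H_p(\rho)\ne0$, we have $T_\varepsilon=T'+O(\varepsilon)$. The loops $c_\varepsilon(s)=\Phi^\varepsilon_{sT_\varepsilon}\rho_\varepsilon$ are therefore $O(\varepsilon)$-close in $C^1$ to $c_0(s)=\Phi_{sT'}\rho$.

Consider the action
$$\mathcal A_\varepsilon(c,\tau)=\oint_c\xi\,dx-\tau\int_0^1p_\varepsilon(c(s))\,ds .$$
Euler's identity gives $\mathcal A_\varepsilon(c_\varepsilon,T_\varepsilon)=0=\mathcal A_0(c_0,T')$. The pair $(c_0,T')$ is a critical point of $\mathcal A_0$, so $\mathcal A_0(c_\varepsilon,T_\varepsilon)=O(\varepsilon^2)$. Subtracting, we get
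$$\varepsilon\int_0^{T'}\dot p(\Phi_t\rho)\,dt=O(\varepsilon^2),$$
which contradicts (12). ∎

### Proof of Corollary 4

Part (a) follows from Corollary 3(a), since $\det N=K$.

Let $x$ be a zero of $K$ with $\mathrm{II}_x\ne0$. Near $x$ there are smooth principal curvatures $\kappa_1\ne0$ and $\kappa_2=K/\kappa_1$, with principal directions $e_1,e_2$. With $\xi_i=\xi(e_i)$,
$$-|\xi|\,p=\kappa_1\xi_2^2+\kappa_2\xi_1^2. \tag{13}$$
Up to dilations, which do not change $S(\rho)$, the points of $Z$ above $x$ are $\xi_1=\pm1$, $\xi_2=0$.

**(b)** Since $dK\ne0$ at the given point $x$, we have $\mathrm{II}_x\ne0$. By (13), $dp=-dK/\kappa_1$ at $\xi=(1,0)$. The hypothesis $dK(e_2)=0$ makes this a nonzero multiple of $\xi\,dx$. So $H_p$ is a nonzero multiple of the radial field. By homogeneity the orbit is $(x,e^{ct}\xi)$ with $c\ne0$, which is non-periodic. On a round torus, every point of the top circle satisfies the hypothesis.

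**(c)** Here $p\le0$. Hence $Z=Z_0$, and $S(\rho)\subset(-\infty,0]$ for all $\rho\in Z$.

Suppose the set $\{\mathrm{II}=0\}$ is nonempty, and take $\rho$ above one of its boundary points. Then $Q_\rho\le0$ depends only on $y$, and $p\not\equiv0$ near $\rho$. So either $\sigma(\widehat Q_\rho)$ or $C_\rho$ equals $(-\infty,0]$. Both sides of the claimed formula are then $(-\infty,0]$.

Otherwise (13) applies at every zero $x$ of $K$. In normal coordinates adapted to $e_1,e_2$,
$$-Q_\rho=\kappa_1(\eta_2+l(y))^2+\frac1{2\kappa_1}\operatorname{Hess}_xK(y,y),$$
with $l$ linear. Conjugation by a quadratic phase removes $l$. The resulting operator is a direct integral over $y_1$.

If $\omega=0$, the spectrum of $-\widehat Q_\rho$ is $[0,\infty)$. If $\omega>0$, the fibres are harmonic oscillators with eigenvalues $(2j+1)\omega+cy_1^2$, $j\ge0$. Here $c\ge0$, and $c>0$ exactly when $\operatorname{Hess}_xK$ is nondegenerate.

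If $c>0$, then $x$ is an isolated zero of $K$ and the spectrum is $[\omega,\infty)$. If $c=0$, the spectrum is $\omega\{1,3,5,\dots\}$ and $Q_\rho$ has rank two. By (2), $C_\rho=\{0\}$ then holds exactly when $Z$ is a smooth surface near $\rho$, that is, when $\{K=0\}$ is a smooth curve near $x$. Otherwise $C_\rho=(-\infty,0]$. In every case $S(\rho)=-I_x$.

For $x^2+y^2+z^4=1$, the curvature vanishes only on the equator, where $K=6z^2+O(z^4)$. Thus $\omega=\sqrt6$.

**(d)** Let $(\zeta,j)$ be dual to the coordinates $(z,\theta)$, and put $q=\sqrt{1+r'^2}$. The principal curvatures are $-r''/q^3$ and $1/(rq)$. Therefore
$$p=-\frac{\zeta^2-j^2r''/r}{rq^3|\xi|},\qquad|\xi|^2=\frac{\zeta^2}{q^2}+\frac{j^2}{r^2}.$$
The zeros of $r''$ are simple, so $Z=Z_1$. This set is the union of the invariant Lagrangian tori
$$\{j=\text{const}\ne0,\ \ \zeta^2=j^2r''/r\}.$$
On each torus $z$ oscillates between $z_1$ and $z_2$, the angle $\theta$ is monotone, and
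$$\Big|\frac{d\theta}{dz}\Big|=\sqrt{\frac{r''}r},\qquad|\dot z|=\frac{2\sqrt{r''/r}}{q^2\sqrt{q^2+rr''}} .$$
One full oscillation takes time $T_0$ and changes $\theta$ by $\pm\Theta$.

If $\Theta/2\pi$ is irrational, the orbits are non-periodic. If $\Theta/2\pi=a/b$, every orbit in $Z$ has period $bT_0$, so every point of $Z$ is principal. Take $\mathcal L$ tangent to the torus. The orbit winds $b$ times around a simple closed curve in the $(z,\zeta)$-plane, so its Maslov index is $\pm2b$. Theorem 1 gives the stated progression.

Finally, adding a small positive constant to $r$ near $[z_1,z_2]$ preserves the hypotheses and decreases $\Theta$ continuously and strictly. So both cases occur. ∎
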